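\documentclass[aps,pre,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Forward and backward drift of vibrated granular rods}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We report exact results on the drift of tilted rods over a vertically vibrated plate, which is the motion that drives vortices in layers of such rods. The drift is usually taken to follow the tilt, and the existing formulas for its speed rest on closure assumptions. We analyze a periodic row of hard rods with Coulomb friction without any closure. If the rods bounce in phase, we prove under an explicit condition that they move along the tilt for every drive and every initial state. If neighbors stay in contact and bounce out of phase, we prove that they move against the tilt, again for every drive. In both cases we bound the speed from below, and we find it exactly when the tips leave the plate without slipping, even if the bouncing is chaotic. For a sinusoidal drive we construct periodic motions of both kinds and show that each is stable within its class. The two can coexist, so the tilt and the drive do not determine the direction of transport.
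\end{abstract}

\maketitle

\section{Introduction}

Granular materials can turn unbiased shaking into directed motion, and the shape of the grains has much to do with how this happens~\cite{review}. Blair, Neicu and Kudrolli~\cite{Blair} found that a dense layer of rods stands up on a vertically vibrated plate and circulates in vortices. Using one row of rods in an annulus, they traced the circulation to a drift of the inclined rods, which in their experiments always followed the inclination. They suggested that a landing rod is thrown forward because its neighbors keep it from rotating. Aranson and Tsimring~\cite{AT} took a force along the tilt as an input to a continuum model that reproduces the vortices.

The most complete theory of the drift is, to our knowledge, that of Volfson, Kudrolli and Tsimring~\cite{VKT}. They solved the frictional collision of one rod with the plate and closed the problem with three assumptions suggested by simulations: a rod lands without spin, keeps its horizontal velocity, and reverses its vertical velocity. The plate velocity at landing enters as a fitting parameter. The predicted drift is always along the tilt, although their experiments also showed a very slow reverse motion in a narrow range of weak drives. Reversals occur in bouncing dimers~\cite{dimer} and in bristle-bots~\cite{DT}. For the latter, Cicconofri and DeSimone~\cite{CD} gave a rigorous small-amplitude theory, with feet that stay on the ground and friction that is linear in the slip velocity. None of this work fixes the direction for rods that bounce irregularly with dry friction. Does mechanics force tilted rods to move the way they lean?

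In this paper, we answer this question for two classes of exact motions of a row of rods. Rods that rock in phase move forward, and rods that slide along each other without rotating move backward. Both statements come with bounds on the speed and hold for any waveform and any law for the normal force at the plate. We then give periodic motions of both kinds in closed form, prove their stability within each class, and show that they coexist. The forward speed contains the formulas of Ref.~\cite{VKT} as a limit. The backward motion needs no side walls and is of the same order in speed.

\section{Model system}

We use the planar periodic geometry of Ref.~\cite{VKT}. Identical spherocylinders of unit mass move in the $x$--$z$ plane above a plate at height $h(t)$. Each has an axis of length $2L$, a diameter $d=2r$, and a radius of gyration $k$. Thin rods have $r\to0$ and $k^2=L^2/3$. The tilt $\theta$ is measured from the vertical toward $+x$, which we call forward. The mean spacing $\lambda$ limits the tilt of parallel rods to $\theta\le\theta_0$, where $\cos\theta_0=d/\lambda$ and $\lambda\sin\theta_0<2L$. We write $s=\sin\theta_0$ and $c=\cos\theta_0$.

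The lowest point of a rod, its tip, lies at $(-X,-Z)$ from the center, with
\begin{equation}
X=L\sin\theta,\qquad Z=L\cos\theta+r .
\end{equation}
A subscript $0$ denotes values at $\theta_0$. If the center has velocity $(V_x,V_z)$ and $\omega=\dot\theta$, the tip has velocity
\begin{equation}
(u,v)=(V_x-Z\omega,\;V_z+X\omega).
\end{equation}
The plate supplies normal and tangential impulses $dP\ge0$ and $dQ$, with a friction coefficient $\mu>0$:
\begin{equation}
|dQ|\le\mu\,dP,\quad dQ=-\mu\,{\rm sgn}(u)\,dP\ \ \text{if }u\ne0 .
\label{coulomb}
\end{equation}
As in Routh's method~\cite{Stronge}, this law holds increment by increment during collisions as well as during lasting contact.

The rods are hard compared with the plate. Collisions between rods are therefore instantaneous even on the time scale of a plate contact, and touching rods act as rigid one-sided constraints. Apart from jumps at collisions between rods, the velocities are absolutely continuous functions of the sum of time and accumulated normal impulse. Differential relations hold almost everywhere in this variable.

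In Sec.~\ref{direction} we assume nothing more about the drive or the normal force, except that the plate keeps the rods above some fixed height. The accumulated normal impulse then grows without bound, since it has to balance gravity. Brackets denote long-time averages, which we take to exist, and $U$ is the average horizontal velocity of the center of mass of the row. We write $(y)_+=\max(y,0)$ and read $1/0$ as $\infty$.

\section{\label{direction}Direction of the drift}

\subsection{Rods in phase}

Suppose that all rods have the same height, tilt and velocities. By translation symmetry the forces from the two neighbors of a rod cancel, with or without friction between rods. Only a couple $dC$ remains, and the equations of the whole row reduce exactly to
\begin{equation}
\begin{gathered}
dV_x=dQ,\qquad dV_z=dP-g\,dt,\\
k^2d\omega=X\,dP-Z\,dQ-dC .
\end{gathered}
\label{inphase}
\end{equation}
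The couple acts only at $\theta=\theta_0$. There it either holds $\omega=0$ or produces a rebound $\omega\to-e'\omega$ with $\omega>0$ and $0\le e'\le e_r$. The constant $e_r\in(0,1]$ is the largest rebound coefficient of the row.

{\em Result 1.} Let $\mu\le1$, and let the tilt stay in an interval $[\theta_a,\theta_0]$ with $\theta_a>0$. Define
\begin{equation}
\begin{split}
K_a&=\max_{\theta_a\le\theta\le\theta_0}\frac{\mu k^2}{X+\mu Z},\\
K&=\min\Big\{Z_0,\ \frac{\mu k^2}{(X_0-\mu Z_0)_+}\Big\}.
\end{split}
\end{equation}
If $e_rK_a<K$, then for every drive and every initial state $V_x\ge0$ after a finite time, and
\begin{equation}
U\ \ge\ K\,\frac{1+e_r}{2e_r}\,\langle|\omega|\rangle .
\label{bound1}
\end{equation}

The condition is mild. For thin rods with $\mu=0.3$ it holds for any $\theta_a$ and $e_r$ up to $\theta_0=33^\circ$, and up to $51^\circ$ if $e_r\le1/2$. When the range of tilts is narrow, it holds beyond $80^\circ$.

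To prove the result, we show that the velocities are trapped in a cone. Choose $e_rK_a<K_+<K$ and $K_a<K_-\le K_+/e_r$, and set
\begin{equation}
F=\max(K_+\omega,\,-K_-\omega)-V_x .
\end{equation}
A rebound cannot increase $F$, because $e_rK_-\le K_+$. Suppose that $F>0$, and consider the three signs of $\omega$.

If $\omega>0$, then $V_x<K_+\omega<Z\omega$, so the tip slips backward and $dQ=\mu\,dP$. Hence
\begin{equation}
dF=\big[K_+(X-\mu Z)/k^2-\mu\big]\,dP .
\end{equation}
The bracket is negative because $X-\mu Z$ increases with $\theta$ and $K_+<K$.

On the set where $\omega=0$ we have $d\omega=0$ almost everywhere and $u=V_x<0$. Hence $dF=-\mu\,dP$.

If $\omega<0$, then $dF$ is an affine function of $dQ$. At the two extremes $dQ=\mp\mu\,dP$ it takes the values
\begin{align}
&\big[\mu-K_-(X+\mu Z)/k^2\big]\,dP,\label{first}\\
&\big[K_-(\mu Z-X)/k^2-\mu\big]\,dP .\label{second}
\end{align}
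The first bracket is negative since $K_->K_a$. For any two tilts $\theta,\theta'$ in the interval, $\mu\le1$ gives
\[
\mu Z(\theta)-X(\theta)<\mu(L+r)\le X(\theta')+\mu Z(\theta').
\]
The second bracket is therefore negative if $K_-$ is chosen close enough to $K_a$.

Thus $dF\le-\epsilon\,dP$ whenever $F>0$, with a constant $\epsilon>0$. Since $P$ is unbounded, $F$ becomes nonpositive in finite time and remains so. In particular $V_x\ge0$ from then on.

We now repeat the argument with $K_-=K_+/e_r$. Since $V_x\ge0$, the tip slips forward whenever $\omega<0$, and only Eq.~(\ref{first}) is needed. Eventually, therefore,
\begin{equation}
V_x\ge K_+\max(\omega,-\omega/e_r).
\end{equation}
The tilt is bounded, so the positive and negative parts of $\omega$ both average to $\langle|\omega|\rangle/2$. Letting $K_+\to K$ gives Eq.~(\ref{bound1}).

The speed can be found exactly in an important case. Suppose that $e'=e_r$ and that every contact with the plate is a collision ending with $u=0$. A rod then takes off with $V_x=Z\omega\ge0$, and $V_x$ and $\max(\omega,-\omega/e_r)$ are both constant until it lands. However irregular the flights are,
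\begin{equation}
U=\bar Z\,\frac{1+e_r}{2e_r}\,\langle|\omega|\rangle,\qquad Z_0\le\bar Z\le Z(\theta_a).
\label{law1}
\end{equation}
A tip can stick at $\theta_0$ when $X_0Z_0\le\mu(k^2+Z_0^2)$, which is exactly when $K=Z_0$. In this regime Eq.~(\ref{bound1}) is sharp as $\theta_a\to\theta_0$.

\subsection{Closed rows}

We call the row closed if all rods have tilt $\theta_0$ and touch their neighbors. They cannot rotate, but they can slide along the common axis ${\bf a}=(s,c)$. Let rods $j$ and $j+p$ move alike, so that there are $p\ge2$ independent groups. Taking $p$ equal to the number of rods gives the general motion of a closed row. A bar denotes the mean over the groups.

All rods share one velocity $q$ along ${\bf n}=(c,-s)$, and group $j$ has an axial velocity $a_j$. Momentum balance gives
\begin{equation}
\begin{split}
da_j&=s\,dQ_j+c\,dP_j-gc\,dt+d\Phi_j,\\
dq&=c\,d\bar Q-s\,d\bar P+gs\,dt .
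\end{split}
\label{closed}
\end{equation}
Here $d\Phi_j$ is the friction from the neighbors. It opposes relative sliding and sums to zero. Since $u_j=sa_j+cq$ and $v_j=ca_j-sq$, we obtain
\begin{equation}
du_j=d\bar Q+dA_j-d\bar A+s\,d\Phi_j,
\label{duj}
\end{equation}
where $dA_j=s(s\,dQ_j+c\,dP_j)$, and also $u_j-\bar u=(v_j-\bar v)\tan\theta_0$.

{\em Result 2.} Let the row stay closed, with
\begin{equation}
\mu<\tan\theta_0,\qquad p\,(1-\mu\tan\theta_0)<2 .
\label{cond2}
\end{equation}
Then for every drive and every initial state $\bar u\le0$ after a finite time, and
\begin{equation}
\begin{gathered}
U\le-J\tan\theta_0\,\langle v_{\max}-\bar v\rangle,\\
J=\min\Big\{1,\ \frac{\mu}{(p-1)s\,(c-\mu s)_+}\Big\}.
\end{gathered}
\label{bound2}
\end{equation}

The second condition in Eq.~(\ref{cond2}) always holds for $p=2$, and it holds for every $p$ if $\mu\tan\theta_0\ge1$. Any persistent sliding between neighbors then moves the row against its tilt.

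For the proof, note that Eq.~(\ref{cond2}) allows us to choose $\kappa\le1$ with
\begin{equation}
\kappa(p-1)s(c-\mu s)_+<\mu<\kappa s(c+\mu s),
\label{kappa}
\end{equation}
and that the supremum of such $\kappa$ is $J$. Set $F=\bar u+\kappa(u_{\max}-\bar u)$. Let $S$ be the set of groups with $u_j=u_{\max}$, and let $m$ be their number. Almost everywhere, $du_{\max}$ is the mean of $du_j$ over $S$. The friction on $S$ from the other groups points backward, so Eq.~(\ref{duj}) gives
\begin{equation}
dF\le\sum_{j=1}^p\Big[\frac{dQ_j}{p}+\kappa\Big(\frac{1_S(j)}{m}-\frac1p\Big)dA_j\Big].
\end{equation}
Suppose that $F>0$. A group in $S$ has $u_j\ge F>0$ and slips forward, so its term is at most
\[
\big[-\mu+\kappa(p-1)s(c-\mu s)_+\big]\,dP_j/p .
\]
The term of any other group is
\[
\frac{(1-\kappa s^2)\,dQ_j-\kappa sc\,dP_j}{p}\le\big[\mu-\kappa s(c+\mu s)\big]\frac{dP_j}{p}.
\]
Both brackets are negative by Eq.~(\ref{kappa}). As before, $F\le0$ after a finite time. Averaging and letting $\kappa\to J$ proves Result 2.

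Here too there is an exact law. If $(p-1)s(c-\mu s)<\mu$, we may take $\kappa=1$, so that eventually every $u_j\le0$. Suppose that the rods are smooth ($d\Phi_j=0$) and that every contact with the plate is a collision ending without slip. Then $u_{\max}=0$ throughout each flight, and
\begin{equation}
U=-\tan\theta_0\,\langle v_{\max}-\bar v\rangle .
\label{law2}
\end{equation}

\subsection{Contact forces in a closed row}

A row can stay closed only if compressive contact forces suffice to keep its rods parallel. We now verify this for smooth rods. Let
\[
\delta_j=d\tan\theta_0+(z_{j+1}-z_j)/c
\]
be the axial offset between neighboring centers, and let $|\delta_j|\le\Delta$. Admissible contact forces exist for all plate forces obeying Eq.~(\ref{coulomb}) if
\begin{equation}
X_0-\mu Z_0\ge2p\Delta(s+\mu c).
\label{closeP}
\end{equation}
For $p=2$ it is enough that
\begin{equation}
\Delta\le L,\qquad (L-\Delta/2)(s-\mu c)\ge\mu r .
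\label{close2}
\end{equation}
Both hold for long enough rods when $\mu<\tan\theta_0$.

Let the plate exert a force $(f_j,N_j)$ on rod $j$. Its transverse part is $G_j=cf_j-sN_j$ and its torque is $M_j=X_0N_j-Z_0f_j$. Let $R_j$ be the normal force between rods $j$ and $j+1$, and let $H_j$ be its moment about the midpoint of their line of contact. These are admissible if $R_j\ge0$ and $|H_j|\le(L-|\delta_j|/2)R_j$. Equal transverse accelerations and zero net torques require
\begin{equation}
\begin{split}
R_j-R_{j-1}&=G_j-\bar G,\\
H_j-H_{j-1}&=M_j-\tfrac12(\delta_{j-1}R_{j-1}+\delta_jR_j).
\end{split}
\label{statics}
\end{equation}
Summing the second equation gives $\sum\delta_jR_j=\sum M_j$. This fixes the additive constant in $R_j$, because $\sum\delta_j=pd\tan\theta_0>0$. The constant in $H_j$ is free.

Assume Eq.~(\ref{closeP}), and put $\gamma=(s+\mu c)\sum N_j$. The $R_j$ differ from each other by at most $\sum|G_j|\le\gamma$, and all $M_j\ge0$. Therefore
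\[
2p\Delta\gamma\le\sum M_j\le p\,d\tan\theta_0\,R_{\min}+p\Delta\gamma .
\]
Since $\Delta\ge d\tan\theta_0$, it follows that $R_{\min}\ge\gamma$ and $R_j\le2R_{\min}$. Then $\sum|H_j-H_{j-1}|\le4p\Delta R_{\min}$, and the free constant can be chosen so that $|H_j|\le p\Delta R_{\min}$. This is admissible, since Eq.~(\ref{closeP}) implies $L\ge2p\Delta$.

For $p=2$, admissible forces can be added, so it suffices to load rod 1. Put $G=-G_1\ge(s-\mu c)N_1$. By Eq.~(\ref{close2}), $M_1=LG-rf_1\ge G\Delta/2$. Equation~(\ref{statics}) gives $R_2=R_1+G/2$ and
\[
(\delta_1+\delta_2)R_1=M_1-\delta_2G/2\ge0 .
\]
It also gives $H_1-H_2=M_1/2\le\Delta(R_1+R_2)/2$. We can thus take $H_1=\xi R_1$ and $H_2=-\xi R_2$ with $0\le\xi\le\Delta/2\le L-\Delta/2$, as required.

\section{\label{sine}Sinusoidally vibrated plate}

We now take $h={\cal A}\sin(2\pi t/T+\phi)$ and $\Gamma={\cal A}(2\pi/T)^2/g$. Collisions with the plate are instantaneous and have a kinematic restitution coefficient $e$, as in Ref.~\cite{VKT}. We assume $0.1\le e<1$. Landings occur at multiples of $T$, when the plate has velocity $w$.

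{\em Result 3.} (a) Let the rods be smooth and $\mu<\tan\theta_0$. Let Eq.~(\ref{closeP}), or Eq.~(\ref{close2}) if $p=2$, hold strictly with $\Delta=d\tan\theta_0+p^2c\,gT^2/8$. There is a closed motion in which the $p$ groups land in turn, with
\begin{align}
U_-&=-\frac{gT}{2}\min\{(p-1)sc,\ \mu(ps^2+c^2)\},\label{Um}\\
w&=\frac{1-e}{1+e}\,\frac{gT}{2}\,\big[1+(p-1)c^2\big].\label{wm}
\end{align}

(b) Let $e'=e_r\in[1/2,1)$. There is an in-phase motion with one landing and one rebound per period. The tilt at landing is the unique root in $(0,\theta_0)$ of
\begin{equation}
\theta_0-\theta_1=\frac{e_r\,gT^2L}{(1+e_r)^2k^2}\sin\theta_1 .
\label{theta1}
\end{equation}
With $X$ and $Z$ evaluated at $\theta_1$,
\begin{align}
U_+&=\frac{gT}{2k^2}\Big[\frac{1-e_r}{1+e_r}XZ+\min\{XZ,\mu(k^2+Z^2)\}\Big],\label{Up}\\
w&=\frac{gT}{1+e}\Big[\frac{1-e}{2}+\frac{1-ee_r}{1+e_r}\,\frac{X^2}{k^2}\Big].\label{wp}
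\end{align}

(c) Each motion exists for all $\Gamma\ge\Gamma_c=2\pi w/gT$. Within its class, and up to a horizontal translation, it is asymptotically stable for $\Gamma$ in an open interval around
\begin{equation}
\Gamma_*=\sqrt{1+\Gamma_c^2}.
\end{equation}
For the stability of (b) we also require that $\mu\tan\theta_0\le1$, that $X_0Z_0\ne\mu(k^2+Z_0^2)$, and that $gT^2/L$ be small enough.

\subsection{Collision with the plate}

During a collision $(du,dv)^{\sf T}=W(dQ,dP)^{\sf T}$, where $W$ is positive definite. For a free rod, and for one group in a closed row, Eqs.~(\ref{inphase}) and (\ref{closed}) give
\begin{equation}
W^{\rm free}=I+\frac{{\bf b}{\bf b}^{\sf T}}{k^2},\qquad
W^{\rm closed}={\bf a}{\bf a}^{\sf T}+\frac{{\bf n}{\bf n}^{\sf T}}{p},
\label{W}
\end{equation}
with ${\bf b}=(-Z,X)$. The element $W_{xz}$ is negative in the first case and positive in the second. We treat $W_{xz}>0$, and reflect $x$ to cover the free rod.

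A tip that arrives with $u^-<0$ slips until $u=0$. It then sticks if $W_{xz}\le\mu W_{xx}$ and slips the other way if not. These are the slip-stick and slip-reversal regimes of Ref.~\cite{VKT}. A collision with normal impulse $P$ has zero net tangential impulse when
\begin{equation}
u^\pm=\frac P2\big[\pm W_{xz}-\min(W_{xz},\mu W_{xx})\big].
\label{balanced}
\end{equation}
Indeed, for sticking this follows from $u^+=0$ and $u^+-u^-=W_{xz}P$. For reversal it follows because each direction of slip takes up half of $P$.

In the two stages of the collision $v$ increases, and the slopes $du/dv$ are
\begin{equation}
\sigma_1=\frac{W_{xz}+\mu W_{xx}}{W_{zz}+\mu W_{xz}},\qquad
\sigma_2=\frac{W_{xz}-\mu W_{xx}}{W_{zz}-\mu W_{xz}},
\end{equation}
with $\sigma_2$ replaced by $0$ for sticking. Since $\det W>0$, the ratio $\eta=\sigma_2/\sigma_1$ lies in $[0,1)$. For all collisions near the one above,
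\begin{equation}
\begin{split}
v^+&=\dot h-e(v^--\dot h),\\
u^+&=\eta u^--\sigma_2(1+e)(v^--\dot h).
\end{split}
\label{impact}
\end{equation}

\subsection{Periodic motion}

For motion (a), let each landing have $Q=0$ and $P=pgT$. By Eq.~(\ref{closed}), it changes the tip velocity of every other group by $(-sc,s^2)gT$. The horizontal velocity of a tip therefore descends from $u^+$ to $u^-$ through $p$ equally spaced values, each lasting a time $T$. Its mean is $(u^++u^-)/2$, and Eq.~(\ref{balanced}) gives Eq.~(\ref{Um}).

At a time $jT+\tau$ after its landing, with $0\le j<p$ and $0\le\tau<T$, a tip lies above the landing level by
\begin{equation}
\zeta=\Big(1-\frac\tau T\Big)\zeta_j+\frac\tau T\,\zeta_{j+1}+\frac g2\,\tau(T-\tau),
\label{height}
\end{equation}
where $\zeta_j=c^2gT^2j(p-j)/2$. This path has the required kicks $s^2gT$, and $v^+=-v^-=gT[1+(p-1)c^2]/2$, so that $v^+-v^-=W_{zz}P$. Equation~(\ref{impact}) then gives Eq.~(\ref{wm}). The heights of the groups differ by at most $p^2c^2gT^2/8$, so the row can stay closed.

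For motion (b), let $Q=0$ and $P=gT$. A rod takes off with spin $\omega_1$ and lands with spin $-e_r\omega_1$, so that
\[
\omega_1=\frac{XgT}{(1+e_r)k^2}.
\]
It returns to the same tilt if the rebound occurs at time $e_rT/(1+e_r)$, which is Eq.~(\ref{theta1}). The center velocity is constant and equals $(u^++u^-)/2+Z(1-e_r)\omega_1/2$. The reflected form of Eq.~(\ref{balanced}) then gives Eq.~(\ref{Up}). Finally, $v^+=gT/2+X\omega_1$ and $v^-=-gT/2-e_rX\omega_1$ give Eq.~(\ref{wp}).

In both cases the plate has the required velocity if $\Gamma\cos\phi=\Gamma_c$, and we choose $0\le\phi<\pi/2$. It remains to check that the tips clear the plate between landings. Relative to the landing level, the plate is never higher than $(wT/2\pi)\sin(2\pi\tau/T)$. This is nonpositive for $T/2\le\tau<T$, when the tips are above that level. For $y=2\tau/T\in(0,1)$ it is at most $w\tau(1-y^2)$, while
\begin{equation}
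\zeta\ge v^+\tau(1-y/2).
\label{clear}
\end{equation}
For (a), Eq.~(\ref{clear}) follows from Eq.~(\ref{height}), since $\zeta_j\ge\zeta_1$ for $0<j<p$. For (b), it follows from $\zeta\ge g\tau(T-\tau)/2+X(\theta-\theta_1)$ together with
\[
\theta-\theta_1=\omega_1\min\{\tau,e_r(T-\tau)\}\ge\omega_1\tau(1-\tau/T),
\]
where we used $e_r\ge1/2$. Now $w\le v^+/(1+e)<0.91v^+$, and $1-y/2>0.91(1-y^2)$ for all $y$. The tips therefore clear the plate.

\subsection{Stability}

At $\Gamma=\Gamma_*$ we have $\Gamma\sin\phi=1$, so the plate is in free fall at the moment of landing. For a single bouncing ball this amplitude lies inside the known window of stability~\cite{Holmes}. Here it simplifies the problem, because a small shift of the landing time leaves the relative velocity of tip and plate unchanged to first order. For (b) we first take the limit $gT^2/L\to0$, with lengths measured in units of $gT^2$ and tilt variations in units of $gT^2/L$. Then $X$ and $Z$ are constant, and a rebound multiplies both $\delta\theta$ and $\delta\omega$ by $-e_r$.

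In both cases the velocity perturbations now evolve independently of the position perturbations. The linearized return map is block triangular, and we treat its two diagonal blocks in turn.

{\em Positions.} A perturbation $\delta\zeta$ of the tip height delays the landing by $\delta t=\delta\zeta/(w-v^-)$. The position perturbation then changes by $-\delta t$ times the jump in the velocities. Since $Q=0$ on the orbit, this is the linear map of a frictionless collision, with $\delta\zeta\to-e\,\delta\zeta$. It lowers the kinetic-energy form, evaluated on the perturbation, by an amount proportional to $(1-e^2)\delta\zeta^2$. A rebound lowers it in proportion to $(1-e_r^2)\delta\theta^2$. Only a horizontal translation loses nothing over a full cycle. Once translations are removed, this block is a strict contraction.

{\em Velocities.} By Eq.~(\ref{impact}), a landing multiplies the perturbation of the tip velocity by
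\begin{equation}
B=\begin{pmatrix}\eta&-\sigma_2(1+e)\\0&-e\end{pmatrix}.
\end{equation}
Let ${\bf e}_1=(\sin\psi,\cos\psi)$ and ${\bf e}_2=(\cos\psi,-\sin\psi)$ be the principal axes of $W$. For (a), $\psi=\theta_0$. For (b), after reflection, ${\bf e}_1$ is along ${\bf b}$ and $\tan\psi=Z_0/X_0$. In both cases $\mu\le\tan\psi$. The vector $W(\mu,1)^{\sf T}$ then has a nonpositive component along ${\bf e}_2$, which means that $\sigma_1\le\tan\psi$.

Suppose that a mode is multiplied by $\Lambda$ from one landing to the next, with $|\Lambda|\ge1$. We claim that its incoming tip velocity is $\alpha\,{\bf e}_1{\bf e}_1^{\sf T}+\beta\,{\bf e}_2{\bf e}_2^{\sf T}$ times the outgoing one, with $|\alpha|,|\beta|\le1$.

For (a), the axial velocity of a group was set $p$ landings earlier and $q$ was set one landing earlier. Hence $\alpha=\Lambda^{-p}$ and $\beta=\Lambda^{-1}$.

For (b), let the mode have center velocity ${\bf V}$ and spin $\omega$ just after a landing. Just before it, these are ${\bf V}/\Lambda$ and $-e_r\omega/\Lambda$. Angular momentum balance gives $k^2(\Lambda+e_r)\omega=(\Lambda-1)\,{\bf b}\cdot{\bf V}$. The tip velocity is ${\bf V}+{\bf b}\omega$, so $\beta=\Lambda^{-1}$ and
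\begin{equation}
\alpha=\frac{1-e_r\chi}{\Lambda(1+\chi)},\qquad
\chi=\frac{|{\bf b}|^2}{k^2}\,\frac{\Lambda-1}{\Lambda+e_r}.
\end{equation}
Because ${\rm Re}[(\Lambda-1)(\Lambda^*+e_r)]\ge(|\Lambda|-1)(|\Lambda|+e_r)\ge0$, we have ${\rm Re}\,\chi\ge0$ and $|\alpha|\le1$.

In either case a mode with zero outgoing tip velocity vanishes identically. A nonzero mode therefore requires a zero of
\begin{equation}
\begin{split}
D(\alpha,\beta)&=\det\big[I-B(\alpha\,{\bf e}_1{\bf e}_1^{\sf T}+\beta\,{\bf e}_2{\bf e}_2^{\sf T})\big]\\
&=1-m_1\alpha-m_2\beta-e\eta\,\alpha\beta,
\end{split}
\end{equation}
where $m_i={\bf e}_i^{\sf T}B{\bf e}_i$. Direct evaluation gives
\begin{align*}
D(1,1)&=(1-\eta)(1+e),\\
D(-1,-1)&=(1+\eta)(1-e),\\
D(1,-1)&=(1-\eta)(1-e)+2(\eta+e)\cos^2\psi\\
&\quad+\sigma_2(1+e)\sin2\psi,\\
D(-1,1)&=(1-\eta)(1-e)+2(\eta+e)\sin^2\psi\\
&\quad-\sigma_2(1+e)\sin2\psi .
\end{align*}
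All four values are positive. For the last one, we use $\sigma_2\le\eta\tan\psi$ and $\eta(1+e)\le\eta+e$.

These four signs exclude zeros in $|\alpha|,|\beta|\le1$, by the following case of a standard test for two-dimensional filters~\cite{Huang}. Averaging over $\alpha=\pm1$ shows that $|m_2|<1$. On the circle $|\beta|=1$, the quantity $|1-m_2\beta|^2-|m_1+e\eta\beta|^2$ is affine in ${\rm Re}\,\beta$. At $\beta=\pm1$ it equals $D(1,\beta)D(-1,\beta)>0$, so it is positive on the whole circle. The maximum principle then gives $|m_1+e\eta\beta|<|1-m_2\beta|$ throughout the disk, and $D\ne0$.

All multipliers other than the translation mode thus lie inside the unit circle. The return map is smooth near the orbit, because the collisions are transversal and keep the same sequence of slip and stick. Its multipliers are continuous in $\Gamma$ and in $gT^2/L$, which completes the proof of Result 3.

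\subsection{Coexistence of the two directions}

Take smooth rods with $p=2$ and $e_r=e\ge1/2$. For long thin rods, Eqs.~(\ref{wm}) and (\ref{wp}) give
\begin{equation}
\Gamma_c^-=\pi\,\frac{1-e}{1+e}(1+c^2),\quad
\Gamma_c^+=\pi\,\frac{1-e}{1+e}(1+6s^2).
\end{equation}
These agree at $\tan\theta_0=1/\sqrt6$, or about $22^\circ$. The two windows of stability then overlap for all sufficiently long rods, provided that $\mu<1/\sqrt6$ and that the borderline value of $\mu$ in Result 3(c) is avoided. For example, with $\mu=0.32$ and $e=1/2$, the same row at $\Gamma=2.19$ can move forward at $0.70\,gT$ or backward at $0.17\,gT$.

The backward motion does not need extreme dimensions. For smooth rods of the size used in Ref.~\cite{VKT}, $L=2.22$ cm and $d=0.635$ cm. With $p=2$, $\mu=0.3$, $e=0.65$, $\theta_0=30^\circ$ and $1/T=60$ Hz, we find $\Delta=0.48$ cm, and Eq.~(\ref{close2}) holds by a wide margin. Result 3 gives $U_-=-3.1$ cm/s and $\Gamma_*=1.54$.

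\section{Discussion}

The two directions reflect the two signs of $W_{xz}$ in Eq.~(\ref{W}). When a rod is free to turn, the normal impulse sweeps its tip backward, and friction pushes the rod forward. When it cannot turn, the impulse drives it up along its axis. The tip then moves forward, and friction pushes the row backward.

This revises the explanation offered in Ref.~\cite{Blair}. A landing rod in a closed row is indeed launched forward relative to its neighbors, but under the conditions of Result 2 the row as a whole never advances once transients have passed. In the motions studied here, forward transport requires that the rods rotate during the collision and give up their spin afterward. This supports the picture of Ref.~\cite{VKT}.

The formulas of that work follow from Result 3(b). If we formally let $e_r\to0$ and eliminate $gT$ between Eqs.~(\ref{Up}) and (\ref{wp}), we obtain
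\begin{equation}
U_+=(1+e)\,w\,\frac{XZ+\min\{XZ,\mu(k^2+Z^2)\}}{(1-e)k^2+2X^2},
\end{equation}
which combines Eqs.~(24) and (27) of the preprint version of Ref.~\cite{VKT}. In our solution the landing spin and the plate velocity $w$ are derived, and nothing is fitted. Moreover, Eqs.~(\ref{bound1}), (\ref{law1}), (\ref{bound2}) and (\ref{law2}) need no periodicity at all. Both periodic speeds scale as $gT$, in line with the slower vortices seen at higher frequency and fixed $\Gamma$~\cite{Blair}.

The results have definite limits. They concern a planar row without side walls, and we do not derive the formation of vortices. Stability is proved among in-phase motions for $U_+$, and among closed motions with $p$ groups for $U_-$. We have not treated perturbations that leave these classes, or disordered rows in which gaps open and close independently. The reverse motion observed in Ref.~\cite{VKT} occurs at a tilt and drive similar to those of our last example, but it is much slower, and we do not claim that it has the same origin. A direct test would use well-lubricated rods, with alternate rods released one period apart.

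\section{Conclusion}

In conclusion, we have determined the direction of drift of tilted rods for arbitrary driving in two classes of motion, with no closure assumption. Under explicit conditions, rods that rock in phase move along their tilt, and closed rows whose rods slide past each other move against it. The speed is bounded below by the rate of rocking or sliding, and it is fixed by that rate when the tips stick. Exact periodic motions of both kinds, each stable in its class, can exist at the same tilt and drive. The rule that vibrated rods move in the direction of their inclination is therefore a property of the way they bounce, and it is not a general law.

\end{document}
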